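# The Bures probability that two qubits are separable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute exactly the probability that a two-qubit state drawn from the Bures measure is separable. The value is 0.07331452…, which disproves Slater's conjecture 25/341. The proof rests on a formula for the entanglement probability at fixed spectrum. That formula also proves the Slater–Dunkl conjecture for full-rank induced measures on two qubits.

## 1. Background and results

Życzkowski, Horodecki, Sanpera and Lewenstein [1] asked how likely a random quantum state is to be separable. The standard measures on two-qubit states are unitarily invariant. With $\Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$, their eigenvalue densities on the simplex $\lambda_1+\dots+\lambda_4=1$ are proportional to

$$\frac{\Delta(\lambda)^2}{\prod_{i<j}(\lambda_i+\lambda_j)}\prod_i\lambda_i^{-1/2}\quad\text{(Bures)},\qquad \Delta(\lambda)^2\prod_i\lambda_i^{N-4}\quad\text{(induced, }N\ge4).$$

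The case $N=4$ is the Hilbert–Schmidt measure.

**Previous results.** For the Hilbert–Schmidt measure, Lovas and Andai [2] obtained $29/64$ for real states, and Huong and Khoi [3] obtained $8/33$ for complex states (see also [4]). Slater and Dunkl [5] conjectured a formula for all $N$. I know of no proof for $N>4$.

The Bures problem goes back to Slater [6], and exact values were known only for low-dimensional subfamilies. The successive conjectures were $8/(11\pi^2)$, $1680(\sqrt2-1)/\pi^8$ and $25/341=0.07331378\ldots$. The last rests on the estimate $0.073313759$ from $1.69\times10^{10}$ quasirandom samples [7].

**Theorem 1.** *Let $G$ be Catalan's constant. The Bures probability that a two-qubit state is separable is*

$$\boxed{\frac{287163}{2}-215040\log2+\frac1\pi\left(871185\,G-\frac{54654721}{70}\right)=0.07331452\ldots}$$

*In particular, it is not $25/341$.*

This differs from Slater's estimate by $8\times10^{-7}$. An independent sample of the same size would have standard error $2\times10^{-6}$.

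Throughout, $u=e^\theta$, $s=\sinh\theta$, $c=\cosh\theta$, $\chi_k(x)=x_+^k/k!$ and $\operatorname{Alt}f(\lambda)=\sum_{\pi\in S_4}\operatorname{sgn}(\pi)f(\lambda_\pi)$.

**Theorem 2.** *Let $\lambda_1,\dots,\lambda_4>0$ be distinct, with none equal to the sum of the other three. Put $n=\lambda_3+\lambda_4$, $y=\lambda_4-\lambda_3$ and*

$$\Phi=n^2(y\chi_3-3\chi_4)-3y^2\chi_4+(15-2/s^2)(y\chi_5-\chi_6),$$

*where each $\chi_k$ is evaluated at $y-u\lambda_1-\lambda_2/u$. A Haar-random unitary conjugate of $\operatorname{diag}(\lambda)$ is entangled with probability*

$$-\frac{3}{8\Delta(\lambda)}\int_{\mathbb R}\operatorname{Alt}\Phi\,\frac{d\theta}{s}.$$

**Theorem 3.** *For every integer $N\ge4$, the separability probability for the induced measure is*

$$1-\frac{3(2N^2-2N+1)\,(2N-2)!\,(2N)!}{(N-1)!\,(3N)!}.$$

This is the formula conjectured in [5]. Its first values are $8/33$, $61/143$ and $259/442$.

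**Method.** Given Theorem 2, we remove the trace constraint with an independent Gamma variable, as in Wei's computation of the Bures–Hall entropy variance [8]. We then use the Pfaffian structure of the unconstrained ensemble [9] to reduce to Cauchy–Laguerre pair integrals, and apply Mellin transforms. Theorem 2 makes this strategy available for a quantity that depends on eigenvectors.

Integrals through a pole at $\theta=0$ or $k=0$ are Hadamard finite parts. For $\theta$, this is the mean of the integrals passing just above and just below $0$, so integration by parts produces no term there. We write $w_{ij}=w_i-w_j$.

## 2. Proof of Theorem 2

### 2.1 Counting negative eigenvalues

Let $X$ be the partial transpose of $\rho$. Then $\rho$ is separable if and only if $X\ge0$ [10]. The form $\langle\psi,X\psi\rangle$ is nonnegative on product vectors, and every two-dimensional subspace of $\mathbb C^2\otimes\mathbb C^2$ contains a nonzero product vector. So the number $\nu(X)$ of negative eigenvalues is at most one, and the entanglement probability is $\mathbb E\,\nu(X)$.

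Extend $\chi_k$ to $k<0$ by $\chi_{k-1}=\chi_k'$. Let $\psi$ be a uniform unit vector and $Q=\langle\psi,X\psi\rangle$. If $X$ has simple eigenvalues $x_i$ and characteristic polynomial $p$, the Hermite–Genocchi formula gives

$$\mathbb E_\psi\,\chi_{-j}(t-Q)=-6\sum_i\frac{\chi_{3-j}(t-x_i)}{p'(x_i)},\qquad 0\le j\le3.$$

Let $e_j$ be the elementary symmetric functions of the eigenvalues of $X-t$. Then $-p'(x_i)=4(t-x_i)^3+3e_1(t-x_i)^2+2e_2(t-x_i)+e_3$. Therefore, as distributions in $t$,

$$\nu(X-t)=\mathbb E_\psi\left[4\chi_0+e_1\chi_{-1}+\tfrac13e_2\chi_{-2}+\tfrac16e_3\chi_{-3}\right](t-Q).\tag{1}$$

By continuity, (1) holds for every Hermitian $X$.

Partial transposition preserves $e_1$ and $e_2$. Put $T_{ij}=\operatorname{tr}(\rho\,\sigma_i\otimes\sigma_j)$ for $i,j\in\{x,y,z\}$. In the Pauli expansion of $\operatorname{tr}\rho^3$, partial transposition changes only the sign of the term $-\frac38\det T$. Hence

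$$e_3(X-t)=e_3(\rho-t)+\tfrac14\det T.$$

By local unitary invariance we may take $\psi=(2c)^{-1/2}(u^{1/2}|00\rangle+u^{-1/2}|11\rangle)$. The difference $\tanh\theta$ of the Schmidt weights has density $\frac32x^2$ on $[-1,1]$, so $\theta$ has density $3s^2/(2c^4)$.

Write $\rho$ in the basis $|00\rangle$, $|11\rangle$, $(|01\rangle+|10\rangle)/\sqrt2$, $(|01\rangle-|10\rangle)/\sqrt2$, with diagonal $d$. Then

$$Q=\frac{\omega\cdot d}{2c},\qquad\omega=(u,1/u,1,-1).$$

### 2.2 Averaging over the orbit

The Harish-Chandra–Itzykson–Zuber formula [11] states that

$$Z(w):=\mathbb E\,e^{w\cdot d}=\frac{12}{\Delta(\lambda)}\operatorname{Alt}z,\qquad z=\frac{e^{\lambda\cdot w}}{\Delta(w)}.\tag{2}$$

We also need $\mathbb E[\det T\,e^{w\cdot d}]$. With $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$ we have $\det T=-4\det(T_{ab})_{a,b\in\{+,-,z\}}$, where

$$T_{++}=\rho_{21},\qquad T_{+-}=\tfrac12(d_3-d_4+\rho_{34}-\rho_{43}),\qquad T_{zz}=d_1+d_2-d_3-d_4,$$

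$$\sqrt2\,T_{+z}=\rho_{31}-\rho_{23}-\rho_{41}-\rho_{24},\qquad \sqrt2\,T_{z+}=\rho_{31}-\rho_{23}+\rho_{41}+\rho_{24}.$$

Interchanging $+$ and $-$ conjugates an entry. Put $\mu_{ij}=|\rho_{ij}|^2$ and $\gamma_{ijk}=\operatorname{Re}\rho_{ij}\rho_{jk}\rho_{ki}$. Averaging over conjugation by diagonal unitaries replaces $\det T$ by

$$\begin{aligned}&T_{zz}\big((d_3-d_4)^2+2\mu_{34}-4\mu_{12}\big)-2(d_3-d_4)(\mu_{13}+\mu_{23}-\mu_{14}-\mu_{24})\\&\qquad-4(\gamma_{134}+\gamma_{234})-8(\gamma_{123}+\gamma_{124}).\end{aligned}$$

Let $M_{ij}=w_{ij}^{-1}(\partial_i-\partial_j)$. By unitary invariance, derivatives along the commutator $[E_{ij},\rho]$ with a matrix unit have mean zero. Applying this to $\rho_{ij}e^{w\cdot d}$ and $\rho_{ik}\rho_{kj}e^{w\cdot d}$ gives

$$\mathbb E[\mu_{ij}e^{w\cdot d}]=M_{ij}Z,\qquad \mathbb E[\gamma_{ijk}e^{w\cdot d}]=w_{ij}^{-1}(M_{ik}-M_{jk})Z.$$

Set

$$S=\partial_1+\partial_2-\partial_3-\partial_4,\qquad J=\partial_1-\partial_2,\qquad D=\partial_3-\partial_4,$$

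$$M=M_{13}+M_{23}-M_{14}-M_{24},\qquad M'=M_{13}+M_{14}-M_{23}-M_{24}.$$

Then $\mathbb E[\det T\,e^{w\cdot d}]=\mathcal TZ$, where

$$\mathcal T=S(D^2+2M_{34}-4M_{12})-2DM-4w_{34}^{-1}M-8w_{12}^{-1}M'.$$

At $w=\omega$ we have $M=(c/s)J-S$, $M'=(S-cD)/s$ and $[D,M]=(c^2S-csJ-cD)/s^2$. So at this point, with coefficients frozen,

$$\mathcal T=SD^2+3SD-\frac2sJ(S+cD)+\frac6{s^2}(cD-S).$$

Put $m=\lambda_1+\lambda_2$, $\xi=\lambda_1-\lambda_2$ and $\eta=\lambda_3-\lambda_4$. The derivatives of $\log z$ at $\omega$ are:

| $S$ | $J$ | $D$ | $SD$ | $SJ$ | $JD$ | $D^2$ | $SD^2$ |
|---|---|---|---|---|---|---|---|
| $m-n$ | $\xi-3/s$ | $\eta-3$ | $-4c/s^2$ | $-4c/s$ | $2/s$ | $3+2/s^2$ | $12c/s^2$ |

Consequently

$$\frac{\mathcal Tz}{z}=(m-n)\left(\eta^2-3\eta-\frac{2\xi}s+3+\frac2{s^2}\right)-\frac{2c}s\xi(\eta-3)+\frac{4c}{s^2}(\eta-2).\tag{3}$$

For the value at $w=\kappa\omega$, replace $\lambda$ by $\kappa\lambda$ in (3) and divide by $\kappa^3$.

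Let $L=\lambda\cdot\omega=mc+\xi s+\eta$ and $[k]=\mathbf 1_{L<0}\,L^k/k!$. By Laplace inversion, a term $\kappa^{-k}e^{\kappa L}$ in $\mathbb E[fe^{\kappa\omega\cdot d}]$ contributes $(-2c)^j[k-j]$, evaluated at $\lambda-t$, to $\mathbb E[f\chi_{-j}(t-Q)]$. Since $\Delta(\omega)=-16s^3$, equations (1)–(3) give

$$\mathbb E\,\nu(X-t)=-\frac3{8\Delta(\lambda)}\int_{\mathbb R}\operatorname{Alt}F(\lambda-t,\theta)\,d\theta.\tag{4}$$

Here, with $e_j=e_j(\lambda)$,

$$F=\frac{12[6]}{sc^4}-\frac{6e_1[5]}{sc^3}+\frac{4e_2[4]}{sc^2}-\frac{(4e_3+(m-n)\eta^2)[3]}{sc}-(m-n)\Theta+\frac{2\xi(\eta[4]-3[5])}{s^2}-\frac{4(\eta[5]-2[6])}{s^3},$$

$$\Theta=\frac{(3+2/s^2)[5]-(3\eta+2\xi/s)[4]}{sc}.$$

So far (4) is an identity of distributions in $t$. For $t$ near $0$, the integrand vanishes when $|\theta|$ is large. Near $(t,\theta)=(0,0)$ no permuted copy of $L$ vanishes, by the hypothesis on $\lambda$. The integrand there is a polynomial in $t$ with coefficients meromorphic in $\theta$. By (1) it stays bounded as a distribution in $t$ when $\theta\to0$, so it has no pole.

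The right side of (4) is therefore continuous near $t=0$. The left side is monotone, so (4) holds at $t=0$.

### 2.3 Integration by parts

Write $\equiv$ for equality of integrals over $\theta$, and put $\delta=\eta^2+\xi^2-m^2$. We have

$$m=c(L-\eta)-sL',\quad \xi=cL'-s(L-\eta),\quad L'^2=L^2-2\eta L+\delta,\quad L''=L-\eta.$$

For a coefficient $g(\theta)$, these identities give

$$\begin{aligned}gm[k]&\equiv\big((k+1)cg+(sg)'\big)[k+1]-cg\eta[k],\\ g\xi[k]&\equiv-\big((k+1)sg+(cg)'\big)[k+1]+sg\eta[k],\\ g\delta[k]&\equiv\big(g''-(k+2)^2g\big)[k+2]+(2k+3)g\eta[k+1].\end{aligned}$$

In particular $\Theta\equiv\big((9-2/s^2)[5]-5\eta[4]\big)/(sc)$.

Now $e_1=m+n$, $4e_2=4mn+n^2-\delta$ and $4e_3+(m-n)\eta^2=mn^2-n\delta$. Hence $F=F_0+nF_1+n^2F_2$, where

$$F_2=\frac{[4]}{sc^2}-\frac{m[3]}{sc}\equiv\frac{\eta[3]-3[4]}s,\qquad F_1=-\frac{6[5]}{sc^3}+\frac{4m[4]}{sc^2}+\frac{\delta[3]}{sc}+\Theta.$$

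After reduction, the four terms of $F_1$ contribute to $[5]/(sc)$ the coefficients

$$-6/c^2,\qquad12+8/c^2,\qquad-21+2/s^2-2/c^2,\qquad9-2/s^2.$$

They contribute $0,-4,9,-5$ to $\eta[4]/(sc)$. Thus $F_1\equiv0$.

After substituting the reduced form of $\Theta$, the terms of $F_0$ reduce as follows.

| Term | $[6]/s$ | $\eta[5]/s$ | $\eta^2[4]/s$ |
|---|---|---|---|
| $12[6]/(sc^4)-4(\eta[5]-2[6])/s^3$ | $12/c^4+8/s^2$ | $-4/s^2$ | $0$ |
| $(-9+2/s^2-6/c^2)\,m[5]/(sc)$ | $-45+8/s^2-29/c^2-18/c^4$ | $9-2/s^2+6/c^2$ | $0$ |
| $5m\eta[4]/(sc)$ | $0$ | $20+5/c^2$ | $-5$ |
| $-\delta[4]/(sc^2)$ | $-2/s^2+29/c^2+6/c^4$ | $-11/c^2$ | $0$ |
| $2\xi(\eta[4]-3[5])/s^2$ | $30-12/s^2$ | $-14+4/s^2$ | $2$ |
| **Sum** | $-15+2/s^2$ | $15-2/s^2$ | $-3$ |

Since $\eta=-y$ and $[k]=(-1)^k\chi_k(-L)$, we obtain $F\equiv\Phi/s$. This proves Theorem 2. ∎

## 3. Unconstrained ensembles

Separability is invariant under scaling. As in [8, §II.A], multiplying $\rho$ by an independent Gamma variable replaces the trace constraint by the weight $e^{-\sum\lambda_i}$. For both families of measures, the eigenvalue density on $(0,\infty)^4$ becomes $\Delta(\lambda)A(\lambda)$, where $A$ is antisymmetric and $|A|$ has finite moments.

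We claim that $|\operatorname{Alt}\Phi/s|\le C|\lambda|^6/c$. Only $\theta$ near $0$ needs comment. The function $\operatorname{Alt}(y\chi_5-\chi_6)$ is odd and $C^4$ in $\theta$. Its derivative at $0$ vanishes, because it is the alternation of polynomials of degree at most two times functions symmetric in $\lambda_1,\lambda_2,\lambda_3$. It is therefore $O(|\lambda|^6|\theta|^3)$. The remaining terms are odd and Lipschitz, which proves the claim.

We may thus integrate Theorem 2 using Fubini's theorem. Put $\hat A(w)=\int A(\lambda)e^{-\lambda\cdot w}d\lambda$ and insert $\chi_k(x)=\frac1{2\pi i}\int e^{\tau x}\tau^{-k-1}d\tau$. The entanglement probability is

$$P_{\rm ent}=-9\int_{\mathbb R}\frac{d\theta}s\int_{\operatorname{Re}\tau=1/2}\frac{d\tau}{2\pi i\,\tau^7}\;\mathcal O\hat A(\tau u,\tau/u,h+B,h-B),\tag{5}$$

where

$$\mathcal O=\tau^2\partial_h^2(\tau\partial_B-3)-3\tau^2\partial_B^2+(15-2/s^2)(\tau\partial_B-1),$$

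followed by evaluation at $h=0$, $B=\tau$. We use the notation

$$U=w_1+w_2=2\tau c,\qquad R=(1+w_1)(1+w_2)=1+\tau^2+U,\qquad V=(1+h)^2-B^2.$$

After evaluation $V=1-\tau^2$, and we put $\varepsilon=\tau^2/V$.

The normalization of $\hat A$ is fixed by $\Delta(\partial)\hat A(0)=1$ and $\Delta(\partial)\Delta=288$.

## 4. Proof of Theorem 1

Schur's identity states that $\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}=\operatorname{Pf}\big(\frac{x_i-x_j}{x_i+x_j}\big)$. Put $v_i=\sqrt{1+w_i}$. Writing $1/(x+y)=\int_0^\infty e^{-t(x+y)}dt$ gives the pair integral

$$\int_0^\infty\!\!\int_0^\infty\frac{x-y}{x+y}\,\frac{e^{-v_i^2x-v_j^2y}}{\sqrt{xy}}\,dx\,dy=-\pi b_{ij},\qquad b_{ij}=\frac{v_i-v_j}{v_iv_j(v_i+v_j)}.$$

By Schur's identity again, $\operatorname{Pf}b=\Delta(w)\prod v_i^{-1}\prod_{i<j}(v_i+v_j)^{-2}$. Hence for the Bures measure (compare [9, 12])

$$\hat A=\frac{2^{12}}{288}\operatorname{Pf}b.$$

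Deform the $\tau$ contour in (5) to a loop around $[1,\infty)$ inside $|\arg\tau|<\pi/4$, and write $\langle f\rangle=\frac1{2\pi i}\int f\,\tau^{-9}d\tau$ along this loop. Then

$$P_{\rm ent}=-128\int\langle\tau^2\mathcal O\operatorname{Pf}b\rangle\,\frac{d\theta}s.\tag{6}$$

Expand the Pfaffian using

$$b_{ij}=g_{ij}-\frac2{w_{ij}},\qquad g_{ij}=\frac{2+w_i+w_j}{v_iv_jw_{ij}}.$$

Each resulting integrand is meromorphic near $\theta=0$ and is $O(|\tau|^{-7}/|c|)$ on the indented paths. We may therefore integrate term by term and in either order. Terms without $v_4$ are holomorphic inside the loop and contribute zero.

Thus $P_{\rm ent}=P_1+P_2+P_3$, where the three summands are the contributions to (6) of

$$-\frac{2g_{34}}{w_{12}},\qquad\operatorname{Pf}g,\qquad-\frac{2g_{14}}{w_{23}}+\frac{2g_{24}}{w_{13}}.$$

Collapsing the loop and setting $k^2=1-\tau^{-2}$ gives

$$\langle V^{-1/2}f\rangle=\frac1\pi\int_0^1(1-k^2)^{7/2}f\,dk,\qquad\varepsilon=-\frac1{k^2},\quad V=-\frac{k^2}{1-k^2},\tag{7}$$

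for the functions $f$ below, whose only singularity inside the loop is a pole at $\tau=1$.

### 4.1 The term $P_1$

We have $g_{34}=(1+h)B^{-1}V^{-1/2}$ and $w_{12}=2\tau s$. Differentiation gives

$$\mathcal Og_{34}=\frac{p_0-2(\varepsilon-2)/s^2}{\tau\sqrt V},\qquad p_0=15\varepsilon^3-15\varepsilon^2+18\varepsilon-36.\tag{8}$$

By (7), $\langle V^{-1/2}\varepsilon^j\rangle$ equals $\frac{35}{256}$ times $1,8,16,\frac{64}5$ for $j=0,1,2,3$. Also $\int s^{-2}d\theta=-2$ and $\int s^{-4}d\theta=\frac43$. Hence

$$P_1=128\cdot\tfrac{35}{256}\left(-2\cdot60-\tfrac83\cdot6\right)=-2380.\tag{9}$$

### 4.2 The term $P_2$

Let $\Pi=w_{13}w_{14}w_{23}w_{24}=(\tau^2-2c\tau h+h^2-B^2)^2-4\tau^2s^2B^2$. Then

$$\operatorname{Pf}g=\frac{2+U}{2\tau s\sqrt R}\,g_{34}+\frac{8\tau sB(R+V)}{\Pi\sqrt{RV}}.$$

For any $Y(h,B)$, the Leibniz rule gives

$$4\tau^3s^2\,\mathcal O\!\left[\frac{BY}\Pi\right]=-\tau^3Y_{hhB}+4\tau^2Y_{hh}+3\tau^2Y_{BB}-23\tau Y_B+48Y+\frac{16Y-4c\tau Y_h}{s^2}.$$

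For $Y=V^{\mp1/2}$, the right side is $Y\big(p_\pm+(16\pm2U/V)/s^2\big)$, where

$$p_+=48-12\varepsilon+9\varepsilon^2-15\varepsilon^3,\qquad p_-=48+20\varepsilon-5\varepsilon^2+3\varepsilon^3.$$

Using (8), $R+V=2+U$ and $U^2=4\tau^2(1+s^2)$, we find

$$\frac{\tau^2\mathcal O\operatorname{Pf}g}s=\frac1{2s^2\sqrt{RV}}\left\{(2+U)p_0+4Rp_++4Vp_-+32\varepsilon+\frac{(68+14\varepsilon)(2+U)}{s^2}\right\}.$$

Put $I_j=\int U^jR^{-1/2}s^{-2}d\theta$. Integrating the derivatives of $c\sqrt R/s^3$ and $\sqrt R/s^3$ gives

$$\int\frac{\sqrt R}{s^4}\,d\theta=-\tfrac23(1+\tau^2)I_0-\tfrac12I_1,\qquad\int\frac{U\sqrt R}{s^4}\,d\theta=\tfrac23\tau^2I_0.$$

Since $V(2+U)=(2-U)R+4\tau^2s^2$, it follows that

$$\int\frac{2+U}{s^4\sqrt R}\,d\theta=\tfrac23(\varepsilon-2)I_0-(1+\varepsilon)I_1.$$

Therefore $P_2=-64\langle V^{-1/2}(\alpha I_0+\beta I_1)\rangle$, where

$$\alpha=-90\varepsilon^3+\tfrac{370}3\varepsilon^2-\tfrac{388}3\varepsilon+\tfrac{1432}3-256V,\qquad\beta=-45\varepsilon^3+7\varepsilon^2-112\varepsilon+88.$$

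Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $k$, and put $\mathbf C=((2-k^2)\mathbf K-2\mathbf E)/k^4$. For $\tau>1$, the substitution $u=\tau^{-1}\tan^2\varphi$ gives $\int R^{-1/2}d\theta=2\mathbf K/\tau$ and $\int R^{-3/2}d\theta=2\mathbf C/\tau^3$. Integrating by parts,

$$I_0=-\tfrac12\int UR^{-3/2}d\theta=-\frac{\mathbf K-(2-k^2)\mathbf C}\tau,\qquad I_1=-2\tau^2\int R^{-3/2}d\theta=-\frac{4\mathbf C}\tau.$$

Set $K_j=\int_0^1k^{2j}\mathbf K\,dk$ and $C_j=\int_0^1k^{2j}\mathbf C\,dk$. By (7),

$$P_2=\frac{64}\pi\int_0^1(1-k^2)^4\Big\{\alpha\mathbf K+\big(4\beta-(2-k^2)\alpha\big)\mathbf C\Big\}dk=\frac{64}{3\pi}\sum_j(a_jK_j+a_j'C_j),$$

with these coefficients:

| $j$ | −3 | −2 | −1 | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|---|---|---|
| $a_j$ | 270 | −710 | 528 | 1020 | −3842 | 5106 | −3036 | 664 | 0 |
| $a_j'$ | 0 | −386 | 2482 | −7488 | 12748 | −13010 | 8298 | −3308 | 664 |

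The classical identities $(k(1-k^2)\mathbf K')'=k\mathbf K$ and $(k^2\mathbf K-k^4\mathbf C)'=2k\mathbf K$ give, for every integer $j$,

$$4j^2K_j=(2j-1)^2K_{j-1}+1,\qquad C_{j+1}=\frac{(2j+1)K_j-2}{2j-1}.$$

The boundary terms at $k=0$ are odd in $k$, so their finite parts vanish. Since $K_0=2G$, the values $K_{-3},\dots,K_4$ are

$$-\tfrac{89}{225},\ \ -\tfrac59,\ \ -1,\ \ 2G,\ \ \tfrac G2+\tfrac14,\ \ \tfrac{9G}{32}+\tfrac{13}{64},\ \ \tfrac{25G}{128}+\tfrac{389}{2304},\ \ \tfrac{1225G}{8192}+\tfrac{21365}{147456}.$$

Eliminating the $C_j$ turns the sum into

$$43008-\tfrac{40}7K_{-3}+\tfrac{3896}5K_{-2}-1968K_{-1}-11728K_0-42872K_1+18936K_2-\tfrac{38336}5K_3+\tfrac{10624}7K_4.$$

Hence

$$P_2=\frac1\pi\left(\frac{54654721}{70}-871185\,G\right).\tag{10}$$

### 4.3 The term $P_3$

The two summands contribute equally, by the symmetry $\theta\mapsto-\theta$. Write $w_4=-\tau z$ and

$$H(u,z)=\left\langle\frac{\sqrt{1+\tau u}}{\sqrt{1-\tau z}}+\frac{\sqrt{1-\tau z}}{\sqrt{1+\tau u}}\right\rangle.$$

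We have $g_{14}/w_{23}=(v_1/v_4+v_4/v_1)/(w_{14}w_{23})$. The Leibniz rule gives, with everything evaluated at $z=1$,

$$\begin{aligned}P_3=-256\int\frac{d\theta}{s^2}\Big\{&H_{zzz}+\Big(\frac{2c-1}s-7\Big)H_{zz}+\Big(23+\frac{7-10c}s-\frac{4c}{s^2}\Big)H_z\\&-\Big(48+\frac{35}s+\frac{16}{s^2}+\frac4{s^3}\Big)H\Big\}.\end{aligned}\tag{11}$$

Let $\mathcal L$ be an upward contour in $|\operatorname{Re}\zeta|<1$ with $0$ on its left and $\pm\frac12$ on its right. For $a,b=\pm\frac12$, the Mellin–Barnes and beta integrals read

$$(1+x)^{-a}=\int_{\mathcal L}\frac{\Gamma(\zeta)\Gamma(a-\zeta)}{\Gamma(a)}x^{-\zeta}\frac{d\zeta}{2\pi i},\qquad\langle\tau^{-\zeta}(1-\tau z)^{-b}\rangle=\frac{\Gamma(8+\zeta+b)}{\Gamma(9+\zeta)\Gamma(b)}z^{8+\zeta}.$$

With the reflection formula, they give

$$H=\frac72\int_{\mathcal L}\frac{r(\zeta)}{\cos\pi\zeta}\,u^{-\zeta}z^{8+\zeta}\frac{d\zeta}{2\pi i},\qquad r(\zeta)=\frac{(\zeta+\frac32)_6}{(\zeta)_9}=2^{-13}\sum_{j=0}^8\frac{r_j}{\zeta+j}.$$

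Here $(x)_j$ is the rising factorial, and the $r_j$ are tabulated below. Exponential decay along $\mathcal L$ justifies the interchanges of integrals.

Put $D_j=\int e^{-\zeta\theta}s^{-j}d\theta$. The standard values are $D_1=-\pi\tan\frac{\pi\zeta}2$ and $D_2=-\pi\zeta\cot\frac{\pi\zeta}2$. Integration by parts gives

$$D_{j+2}=\frac{\zeta^2-j^2}{j(j+1)}D_j,\qquad\int e^{-\zeta\theta}\frac c{s^{j+1}}\,d\theta=-\frac\zeta jD_j.$$

With $u^{-\zeta}z^{8+\zeta}$ in place of $H$, the integral in (11) therefore equals

$$\tfrac43(\zeta+2)(\zeta+34)D_2+\tfrac83(\zeta-12)D_3.$$

The half-angle formulas now give

$$P_3=\frac{3584}3\int_{\mathcal L}r(\zeta)\left(\frac{2\pi q_1(\zeta)}{\sin2\pi\zeta}+\frac{\pi q_2(\zeta)}{\sin\pi\zeta}\right)\frac{d\zeta}{2\pi i},$$

where $q_1=2\zeta^3+24\zeta^2+67\zeta+12$ and $q_2=48\zeta^2+69\zeta-12$.

Move $\mathcal L$ to the line $\operatorname{Re}\zeta=\frac14$. The pole at $-\frac12$ contributes $r(-\frac12)q_1(-\frac12)=\frac{2048}{715}$. On the line, expand $rq_1$ and $rq_2$ in partial fractions. The constant term $2$ of $rq_1$ contributes $1$.

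Summing the residues to the right, $1/(\zeta+j)$ contributes $2\ell_{2j}$ against the first kernel and $\ell_j$ against the second, where

$$\ell_j=\sum_{i\ge1}\frac{(-1)^{i-1}}{i+j}=(-1)^j\Big(\log2-\sum_{i=1}^j\frac{(-1)^{i-1}}i\Big).$$

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $r_j$ | 429 | −264 | −84 | −56 | −50 | −56 | −84 | −264 | 429 |
| $q_1(-j)$ | 12 | −33 | −42 | −27 | 0 | 27 | 42 | 33 | −12 |
| $q_2(-j)$ | −12 | −33 | 42 | 213 | 480 | 843 | 1302 | 1857 | 2508 |

From the table,

$$\Sigma_1=\sum_jr_jq_1(-j)\ell_{2j}=\frac{14544333}{2860},\qquad\Sigma_2=\sum_jr_jq_2(-j)\ell_j=1474560\log2-\frac{2020119}2.$$

Thus

$$P_3=\frac{3584}3\left(\frac{2048}{715}+1+\frac{2\Sigma_1+\Sigma_2}{8192}\right)=215040\log2-\frac{282401}2.\tag{12}$$

By (9), (10) and (12), $1-P_1-P_2-P_3$ is the expression in Theorem 1. Numerically,

$$P_2=-5472.943022134\ldots,\qquad P_3=7853.869707610\ldots$$

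So the separability probability is $0.07331452\ldots>25/341$. ∎

## 5. Proof of Theorem 3

Here $A\propto\Delta(\lambda)\prod\lambda_i^{N-4}e^{-\lambda_i}$. Integrating the Vandermonde determinant row by row gives $\hat A=\Delta(w)(RV)^{-N}/288$.

Since $\Delta(w)=4\tau sB\,\Pi$, differentiation gives

$$\mathcal O\big[\Delta(w)(RV)^{-N}\big]=-64s\tau^6(RV)^{-N}\left\{4s^2(1-N\varepsilon+\phi)+2(1-N\varepsilon)+\frac{NU}V\right\},$$

where $\phi=\frac12N(N+1)\varepsilon^2\big(N+(N+2)\varepsilon\big)$.

For $j=0,1,2$ and $\tau$ near $1$, the substitution $u=\tau x/(1-x)$ gives

$$\int u^{\pm j}R^{-N}d\theta=\tau^jf_j,\qquad f_j=\sum_{i\ge0}\frac{(N)_i}{i!}\,\frac{\Gamma(N+j+i)\Gamma(N-j)}{\Gamma(2N+i)}\,V^i.$$

Close the contour in (5) to the right. The only pole is $\tau=1$, so

$$P_{\rm ent}=2\operatorname*{Res}_{V=0}\;V^{-N}\left\{(1-N\varepsilon+\phi)f_2+\frac NVf_1-\frac\phi{1-V}f_0\right\},\qquad\varepsilon=\frac1V-1.$$

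The coefficients of $f_0,f_1,f_2$ in the braces are polynomials in $1/V$ of degree at most three. Put $\Lambda=\Gamma(2N)^2/(N!\,\Gamma(3N))$. In units of $N\Lambda/((N-1)(N-2))$, their monomials contribute to the residue as follows.

| Monomials | Contribution |
|---|---|
| $V^{-3}$ and $V^{-2}$ | $-2N^2(N^2+5N+11)$ |
| $V^{-1}$ | $2N^4+14N^3+19N^2+N-2$ |
| $1$ | $-2N(N^2-1)(3N-1)/(2N-1)$ |

These sum to $(N-1)(N-2)(2N^2-2N+1)/(2N-1)$. Therefore

$$P_{\rm ent}=\frac{2N(2N^2-2N+1)}{2N-1}\Lambda=\frac{3(2N^2-2N+1)(2N-2)!\,(2N)!}{(N-1)!\,(3N)!}.\qquad∎$$

For $N=4$ this gives $P_{\rm ent}=25/33$. The agreement with [3] is an independent check on Theorem 2.
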